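\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\osc}{osc}

\title{Euclidean Capacitated Vehicle Routing in Every Dimension: An Approximation Scheme for Full-Dimensional Instances}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Euclidean Capacitated Vehicle Routing in Every Dimension}

\begin{document}
\maketitle

\begin{abstract}
We study unit-demand capacitated vehicle routing in $\R^d$, for any fixed $d$ and arbitrary capacity $k$. When $n$ customers lie within distance $R$ of the depot, iterated tour partitioning exceeds the optimum by $O(Rn^{1-1/d})$. On random inputs this error is comparable to the optimum in the intermediate range $k=\Theta(n^{1/d})$ singled out by Haimovich and Rinnooy Kan.

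We show how to reduce this error on every input. For all $\eps>0$ and $\psi\ge2$, we compute a solution of expected cost at most $(1+\eps)\OPT+Rn^{1-1/d}/\psi$ in time $n\cdot\exp(O_{d,\eps}((\log\psi+\log\log n)^{3d}))$. This gives a $(1+\eps)$-approximation in time $f(\eps)\,n^{1+o(1)}$ whenever $\OPT\ge Rn^{1-1/d}/\exp((\log n)^{1/(4d)})$. In every dimension, the condition covers random inputs, smoothed inputs and adversarial dense point sets, all with arbitrary capacity. It also covers adversarial inputs in the intermediate range whose average distance to the depot is comparable to $R$. Instances with a smaller optimum remain open in high dimension.

The main tool is a structure theorem for circulations on a grid. The flow through the boundary of every cell of a random dissection can be made uniform on a few windows, and the errors made at different levels of the dissection mostly cancel.
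\end{abstract}

\section{Introduction}

\subparagraph*{Unit-Demand Euclidean CVRP.}
An instance of the \emph{capacitated vehicle routing problem (CVRP)} consists of a set $V$ of $n$ customers in $\R^d$, a depot $O$, and a capacity $k$. A solution is a family of tours through $O$ that together serve all customers, with at most $k$ customers per tour. Its cost is its total length, and $\OPT$ is the least possible cost. Throughout, $d\ge2$ is fixed, $k$ is part of the input, and $R$ is the largest distance from the depot to a customer.

\subparagraph*{ITP and the Intermediate Range.}
\emph{Iterated tour partitioning (ITP)}~\cite{HR,AG} cuts a traveling salesman tour into pieces of $k$ customers and joins each piece to the depot. Any $n$ points within distance $R$ of the depot have a tour of length $O(Rn^{1-1/d})$. It follows that ITP can be run so as to cost at most
\begin{equation}\label{eq:itp}
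\OPT+O(Rn^{1-1/d}).
\end{equation}
For uniform random customers in a cube, this error is negligible when $k=o(n^{1/d})$. When $k=\omega(n^{1/d})$, a good traveling salesman tour is all that is needed. Haimovich and Rinnooy Kan~\cite{HR}, working in the plane, asked about the range in between. Mathieu and Zhou~\cite{MZ} proved that ITP can stay a constant factor away from the optimum there, and bounded its ratio by $1.915$. Nie and Zhou~\cite{NZ} reached $1.55$ with a different algorithm.

\subparagraph*{Approximation Schemes.}
For worst-case inputs, a quasi-polynomial time approximation scheme was found by Das and Mathieu~\cite{DM} in the plane, and by Jayaprakash and Salavatipour~\cite{JS} in every fixed doubling dimension. Sitters~\cite{Sit} lowered the running time in the plane to $n^{O_\eps(\log\log n)}$. Friggstad, Grandoni, Mousavi, Ren, and Salavatipour~\cite{FGMRS} have just announced a polynomial time approximation scheme (PTAS), which to our knowledge concerns the plane. For general $d$ we know of no published PTAS in the intermediate range, even for smoothed inputs.

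\subparagraph*{Full-Dimensional Instances.}
Our main result divides the error in \eqref{eq:itp} by a parameter $\psi$, in every dimension and with no assumption on the input.

\begin{theorem}\label{thm:main}
Fix $d\ge2$ and $\eps>0$. There is a randomized algorithm that, given a CVRP instance in $\R^d$ and a number $\psi\ge2$, returns a solution of expected cost at most
\[(1+\eps)\OPT+\frac{R\,n^{1-1/d}}{\psi}\]
in time $n\cdot\exp\big(O_{d,\eps}((\log\psi+\log\log n)^{3d})\big)$.
\end{theorem}

Let $\psi_n=\exp((\log n)^{1/(4d)})$, which grows faster than every power of $\log n$. Call an instance \emph{full-dimensional} if $\OPT\ge Rn^{1-1/d}/\psi_n$.

\begin{corollary}\label{cor:main}
For every fixed $d$, full-dimensional instances admit a randomized $(1+\eps)$-approximation in time $f(\eps)\,n^{1+o(1)}$. An instance is full-dimensional in each of the following cases.
\begin{enumerate}
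\item Any two customers are at distance at least $2Rn^{-1/d}/\psi_n$.
\item The average distance to the depot is at least $R/\sqrt{\psi_n}$, and $k\le\sqrt{\psi_n}\,n^{1/d}$.
\item (With probability $1-o(1)$.) The depot is fixed and the customers are independent. Each has its own density on $[0,1]^d$, bounded by $\psi_n$.
\item (With probability $1-o(1)$.) The depot is fixed and the customers are i.i.d.\ from a fixed distribution with bounded support and a nonzero absolutely continuous part.
\end{enumerate}
\end{corollary}

Cases 1, 3 and 4 allow any capacity. Case 2 shows that the intermediate range can be handled for adversarial customers as well as for random ones.

\begin{remark*}
\Cref{thm:main} falls short of a PTAS for all instances in $\R^d$. If $\OPT$ is polynomially smaller than $Rn^{1-1/d}$, as happens for some lower-dimensional fractal point sets, it gives a $(1+\eps)$-approximation only in quasi-polynomial time.
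\end{remark*}

\subsection{Other Related Work}

\subparagraph*{Small Capacities.}
In the plane, a PTAS was known for constant $k$~\cite{HR}, for $k=O(\log n/\log\log n)$~\cite{AKTT}, and for $k\le2^{(\log n)^{\gamma(\eps)}}$~\cite{ACL}. Khachay and Dubinin~\cite{KD} treated sublogarithmic capacities in higher dimension. None of these ranges reaches $k=n^{1/d}$.

\subparagraph*{Probabilistic Analyses.}
Bompadre, Dror, and Orlin~\cite{BDO} obtained the first ratio below $2$ for uniform points in the square and all capacities. The model in Case 3 of \cref{cor:main} is the usual model of smoothed analysis for Euclidean tours~\cite{ERV}.

\subparagraph*{Techniques That We Build On.}
Random dissections are due to Arora~\cite{Arora}. \Cref{lem:small} is his dynamic program with the portals of Talwar~\cite{Talwar}. Grouping tours by type, so that only the total load of each type matters, is the idea of Sitters~\cite{Sit}. We give a version of his reduction that tolerates approximate loads. The treatment of crowded boxes in \cref{lem:congestion} is in the spirit of Bartal, Gottlieb, and Krauthgamer~\cite{BGK}. \Cref{lem:local} is a discrete relative of the divergence-free wavelets of Lemari\'e-Rieusset~\cite{LR}, on the spaces of Raviart and Thomas~\cite{RT}. \Cref{lem:entropy} is a square function estimate of the classical $L\log L$ kind~\cite{Stein}. The new ingredient is \cref{thm:structure} and its use for routing.

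\subsection{Overview of Techniques}

A dynamic program on a dissection must describe how the solution crosses the boundary of each cell. Moving the crossings to portals at relative spacing $\delta$ costs about $\delta\cdot\OPT$ on each of the $\Theta(\log n)$ levels. This forces $\delta\approx1/\log n$, so a cell has $(\log n)^{d-1}$ portals and the table has quasi-polynomial size. Patching avoids this loss for a single tour, but it cannot reduce the number of vehicles that have to cross a boundary.

We spread the crossings out instead. We divide each side of a cell into windows of relative size $\delta$, and ask that the net flow be uniform within each window. To arrange this, we write the flow as a sum of small cycles at all scales. We then discard each cycle that crosses the boundary of a cell more than $1/\delta$ times larger than itself.

Two facts keep the total error small. First, whether a cycle is discarded depends on a short range of binary digits of the random shift. The errors at different scales therefore add like independent random variables, and their total is governed by the sum of their squares. Second, this sum of squares is bounded by the entropy of the flow relative to the uniform density. After a cheap rerouting, that entropy is $O(\log\psi+\log\log n)$. So this quantity replaces the number of levels in the choice of $\delta$.

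\Cref{sec:structure} proves the structure theorem. \Cref{sec:paths} applies it to a covering problem with a constant number of kinds of paths. \Cref{sec:cvrp} reduces the CVRP to that problem.

\section{Notations and Preliminaries}

Logarithms are to base $2$. Constants hidden by $O(\cdot)$ may depend on $d$, and those hidden by $O_\eps(\cdot)$ may also depend on $\eps$. We assume that $\eps$ is small and $n\ge4$, and we work in the real RAM with the floor function. Let $\rad=\frac2k\sum_{x\in V}|x-O|$.

\begin{lemma}[\cite{HR,AG}]\label{lem:itp}
$\OPT$ is at least $\rad$, and at least the length of a shortest tour through $V\cup\{O\}$. Given any such tour $T$, ITP with a random first cut returns, in time $O(n)$, a solution of expected cost at most $\rad+\cost(T)$.
\end{lemma}

\begin{lemma}[\cite{Sit}, following~\cite{ACL}]\label{lem:annuli}
Let $D=e^{1/\eps}$ and let $\tau$ be uniform in $[0,1]$. Split the customers into groups using the spheres around $O$ of radii $D^{i+\tau}$, $i\in\Z$. The expected sum of the optima of the groups is at most $(1+2\eps)\OPT$.
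\end{lemma}

\begin{proof}
Wherever an optimal tour crosses a sphere, of radius $\rho$ say, cut it and join both ends to $O$. This costs $2\rho$. The expected number of radii in $[\rho,\rho+\mathrm d\rho]$ is $\eps\,\mathrm d\rho/\rho$.
\end{proof}

We use two further standard facts. The first is that a real circulation in a finite graph can be made integral by rounding each of its values up or down. The second is the Hardy--Littlewood inequality~\cite{Stein}: if $u$ is a summable function on $\Z^d$, then $\sup_{r\ge1}r^{-d}\sum_{|y-x|\le r}|u(y)|$ exceeds $\lambda$ for at most $O(\|u\|_1/\lambda)$ points $x$.

\section{A Structure Theorem for Circulations}\label{sec:structure}

Let $S$ be a power of two, and let the \emph{shift} $a$ be uniform in $\{0,\dots,S-1\}^d$. For a power of two $t\le S$, the \emph{$t$-grid} consists of the \emph{$t$-cells} $a+tz+[0,t]^d$, $z\in\Z^d$. It depends only on $a\bmod t$. The facets of the $t$-cells are the \emph{$t$-faces}, and the hyperplanes containing them are the hyperplanes of the $t$-grid.

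A \emph{$t$-flux} assigns a real number to each $t$-face, with finite support. We read this number as the flow per unit area in the direction of increasing coordinate. A $t$-flux is a \emph{circulation} if the net outflow of every $t$-cell is zero. It is then a circulation in the graph whose vertices are the cells and whose edges are the faces. A \emph{flux} is a $1$-flux, and $\|X\|=\sum_f|X(f)|$ is its norm.

Every $2t$-flux is regarded as a $t$-flux by \emph{refinement}. A $t$-face inside a $2t$-face inherits its value. A $t$-face in the interior of a $2t$-cell gets the average value of the two faces of that cell parallel to it. Refinement preserves circulations. It increases neither the maximum absolute value nor the norm $t^d\sum_f|X(f)|$. By repeated refinement, every $t$-flux is a flux.

Let $1/\delta\le S$ be a power of two. A flux is \emph{$\delta$-uniform} if, for every power of two $s\in[1/\delta,S]$, it is constant on each $\delta s$-face that lies in a hyperplane of the $s$-grid. Such a flux is described on the boundary of an $s$-cell by $O(\delta^{1-d})$ numbers.

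\begin{theorem}\label{thm:structure}
Let $\delta$ be sufficiently small in terms of $d$, and let $U\ge2$. Let $X$ be a circulation supported in $[0,S]^d$, with $|X|\le U$, that does not depend on the shift. For every shift there is an integral $\delta$-uniform circulation $Y$, supported in the interior of $[-S,2S]^d$ and with $|Y|=O(U\log S)$, such that
\[\E\|X-Y\|=O\Big(\sqrt{\delta\log(1/\delta)}\,\log U\cdot\|X\|+S^d\log S\Big).\]
\end{theorem}

We first define coarse versions $X_t$ of $X$, for the powers of two $t\le T:=\delta S$. On $t$-fluxes, let $\tau_i$ be translation by $te_i$, let $\beta_i=(\tau_i^{-1}+2+\tau_i)/4$, and let $\beta=\beta_1\cdots\beta_d$. Set $X_1=X$. The value of $X_{2t}$ on a $2t$-face is the average of $\beta X_t$ over the $t$-faces that it contains. Each $X_t$ is a circulation, depends only on $a\bmod t$, and is supported within distance $O(t)$ of $[0,S]^d$.

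Explicitly, $X_{2t}(F)=\sum_f\omega(F,f)X_t(f)$, where the weights are products of one-dimensional weights. These are $(\frac14,\frac12,\frac14)$ in the direction normal to $F$ and $(\frac18,\frac38,\frac38,\frac18)$ in each other direction. The faces $f$ of positive weight form the \emph{stencil} of $F$. Call two $t$-faces \emph{neighbors} if they differ by a translation $\pm te_j$. The weights have three properties:
\begin{enumerate}[(W1)]
\item $\sum_f\omega(F,f)=1$, and every positive weight is at least $8^{-d}$;
\item $\sum_F\omega(F,f)=2^{-d}$ for every $f$;
\item any two neighbors lie in a common stencil.
\end{enumerate}
In particular $|X_t|\le U$ and $\|X_t\|\le\|X\|$.

For a $1$-face $f$, let $\osc_t(f)$ be the largest difference between the values of $X_t$ on two neighbors within distance $\kappa t$ of $f$. Here $\kappa$ is a large constant depending on $d$. For a $2t$-cell $z$, let $z^+$ be the cube formed by the $3^d$ $2t$-cells around $z$. The theorem follows from two lemmas.

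\begin{lemma}\label{lem:local}
For each $t<T$ we can write $X_t-X_{2t}=\sum_zc_{t,z}$, where $z$ ranges over the $2t$-cells and each $c_{t,z}$ is a circulation on the $t$-grid determined by $a\bmod2t$. The circulation $c_{t,z}$ is nonzero only on faces separating two $t$-cells of $z^+$, and $|c_{t,z}(f)|=O(\osc_t(f))$ for every $1$-face $f$.
\end{lemma}

\begin{lemma}\label{lem:entropy}
$\displaystyle\sum_f\Big(\E\sum_{t<T}\osc_t(f)^2\Big)^{1/2}=O(\|X\|\log U+S^d)$, where $f$ ranges over the $1$-faces.
\end{lemma}

\subsection{Proof of \cref{lem:local}}

We decompose $X_t-\beta X_t$ and $\beta X_t-X_{2t}$ separately.

Since $1-\beta_i=(1-\tau_i)(1-\tau_i^{-1})/4$, we have
\[X_t-\beta X_t=\sum_{i=1}^d(1-\tau_i)W_i,\qquad\text{where }W_i=\tfrac14(1-\tau_i^{-1})\beta_1\cdots\beta_{i-1}X_t.\]
Each $W_i$ is a circulation whose values are bounded by differences between nearby neighbors. View a face $g$ as an edge from a cell $u$ to a cell $v$. Let $\square_g$ be the unit flow along the closed walk $u,\ v,\ v+te_i,\ u+te_i,\ u$. In the sum $\sum_gW_i(g)\square_g$, the second and fourth steps cancel, because $W_i$ is a circulation. This sum therefore equals $(1-\tau_i)W_i$. We assign the term $W_i(g)\square_g$ to the $2t$-cell containing $u$.

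Now let $W=\beta X_t-X_{2t}$, a circulation on the $t$-grid. On any face, both terms are convex combinations of values of $X_t$ on parallel faces within distance $O(t)$. So $W$ is bounded by $O(1)$ times the differences between nearby neighbors. Moreover, the values of $W$ within each $2t$-face $F$ sum to zero.

The restriction of $W$ to $F$ can therefore be completed to a circulation, with values of the same order, using only faces in the interiors of the two $2t$-cells adjacent to $F$. We do this by a fixed rule and assign the result to one of these two cells. After all these circulations are subtracted, what remains of $W$ vanishes on every $2t$-face. It is thus a sum of circulations, one inside each $2t$-cell, and we assign each to its cell.

Let $c_{t,z}$ be the sum of the $O(1)$ circulations assigned to $z$. They are all supported as claimed, and they involve only values of $X_t$ within distance $O(t)$ of $z$. The lemma follows for $\kappa$ large enough. \qed

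\subsection{Proof of \cref{lem:entropy}}

Let $X^+$ and $X^-$ be the positive and negative parts of $X$. Apply the weights $\omega$ to each of them to obtain nonnegative $t$-fluxes $X_t^\pm$ with $X_t=X_t^+-X_t^-$. Let $\Phi(y)=y\ln y$. For a $2t$-face $F$, define
\[g^\pm(F)=\sum_f\omega(F,f)\,\Phi(X_t^\pm(f))-\Phi(X^\pm_{2t}(F))\ \ge0.\]
By (W1), every value of $X_t^\pm$ in the stencil of $F$ is at most $8^dX_{2t}^\pm(F)$. Since $\Phi''(y)=1/y$, Taylor's formula at $X^\pm_{2t}(F)$ shows that any two faces $f',f''$ in this stencil satisfy
\begin{equation}\label{eq:gap}
\big(X_t^\pm(f')-X_t^\pm(f'')\big)^2=O\big(X_{2t}^\pm(F)\,g^\pm(F)\big).
\end{equation}

For a $1$-face $f$, let $M(f)=\sup_{r\ge1}r^{-d}\sum|X(f')|$, where the sum is over the $1$-faces $f'$ within distance $r$ of $f$. This function does not depend on the shift. By (W2), $X^\pm_{2t}(F)$ is a combination of values of $X^\pm$ within distance $O(t)$ of $F$, with coefficients at most $(2t)^{-d}$. Hence $X^\pm_{2t}(F)=O(M(f))$ whenever $F$ is within distance $O(t)$ of $f$. Together with (W3) and \eqref{eq:gap}, this gives
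\[\sum_{t<T}\osc_t(f)^2=O\big(M(f)\,\Gamma(f)\big),\qquad\text{where }\Gamma(f)=\sum_{t<T}\ \sum_F\big(g^+(F)+g^-(F)\big).\]
The inner sum is over the $2t$-faces within distance $O(t)$ of $f$.

By (W2), we have
\[(2t)^d\sum_Fg^\pm(F)=t^d\sum_f\Phi(X_t^\pm(f))-(2t)^d\sum_F\Phi(X^\pm_{2t}(F)).\]
Summing over $t$, the right-hand side telescopes. Its first term is at most $\|X\|\ln U$. Its last term is $O(S^d)$, because $-\Phi\le1$ and $X_T^\pm$ is nonzero on $O((S/T)^d)$ faces. Each $2t$-face is counted in $\Gamma(f)$ for $O(t^d)$ faces $f$. So for every shift,
\[\sum_f\Gamma(f)=O(\|X\|\log U+S^d).\]

Only faces in $[-S,2S]^d$ have nonzero oscillation, and $M=O(U)$. By the Hardy--Littlewood inequality, the sum of $M$ over those faces is at most
\[O(S^d)+\int_1^{O(U)}O(\|X\|/\lambda)\,\mathrm d\lambda=O(\|X\|\log U+S^d).\]
The Cauchy--Schwarz inequality applied to $\sum_f\sqrt{M(f)\,\E\Gamma(f)}$ completes the proof. \qed

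\subsection{Proof of \cref{thm:structure}}

Say that a pair $(t,z)$ with $t<T$ is \emph{cut} if a hyperplane of the $(2t/\delta)$-grid meets the interior of $z^+$. If $(t,z)$ is not cut, then $c_{t,z}$ vanishes on all hyperplanes of that grid. In each direction, two hyperplanes of the $2t$-grid meet the interior of $z^+$. Conditionally on $a\bmod2t$, the pair is therefore cut with probability
\[p=1-(1-2\delta)^d=O(\delta),\]
which depends on neither $t$ nor $z$. Let
\[Y'=X_T+\sum_{(t,z)\text{ not cut}}c_{t,z}.\]

\subparagraph*{The Error of $Y'$.}
Since $\sum_{t,z}c_{t,z}=X-X_T$, we have
\[X-Y'=p\,(X-X_T)+\sum_{t<T}N_t,\qquad\text{where }N_t=\sum_z\big(\mathbf 1[(t,z)\text{ is cut}]-p\big)\,c_{t,z}.\]
The first term has norm $O(\delta\|X\|)$.

Fix a $1$-face $f$. The variable $N_t(f)$ is determined by $a\bmod2t/\delta$, and it has mean zero conditionally on $a\bmod2t$. Hence $N_t(f)$ and $N_{t'}(f)$ are uncorrelated when $t'\ge t/\delta$. Only $O(1)$ cells $z$ contribute to $N_t(f)$, so $\E N_t(f)^2=O(\delta)\,\E\osc_t(f)^2$ by \cref{lem:local}. It follows that
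\[\E\Big(\sum_tN_t(f)\Big)^2\le2\log(1/\delta)\sum_t\E N_t(f)^2=O\big(\delta\log(1/\delta)\big)\,\E\sum_t\osc_t(f)^2.\]
Taking square roots, summing over $f$, and applying \cref{lem:entropy}, we obtain
\[\E\|X-Y'\|=O\big(\sqrt{\delta\log(1/\delta)}\,(\|X\|\log U+S^d)\big).\]

\subparagraph*{Integrality and Uniformity.}
Let $Y_T$ be an integral rounding of the circulation $X_T$ on the $T$-grid. For $t=T/2,\dots,1$ in turn, let $Y_t$ be an integral rounding, on the $t$-grid, of the circulation
\[Y_{2t}+\sum_{z:\,(t,z)\text{ not cut}}c_{t,z}.\]
Set $Y=Y_1$. Each rounding changes every value by less than $1$, and refinement does not amplify these changes. Hence $|Y-Y'|=O(\log S)$ everywhere. Both circulations are supported within distance $O(T)$ of $[0,S]^d$. This gives the claimed support and error. Since $|c_{t,z}|=O(U)$, it also gives $|Y|=O(U\log S)$.

Finally, consider a hyperplane of the $s$-grid and a scale $t<\delta s$. On this hyperplane the uncut circulations $c_{t,z}$ vanish, and refinement copies the integer values of $Y_{2t}$. Rounding leaves integers unchanged. So $Y$ agrees with the $\delta s$-flux $Y_{\delta s}$ on this hyperplane, and $Y$ is $\delta$-uniform. \qed

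\section{Covering by Colored Paths}\label{sec:paths}

In the \emph{colored path problem}, $n$ customers lie at lattice points of $[0,\Delta)^d$, possibly several at one point. There are at most $C$ \emph{colors}. Color $c$ has two lattice points $a_c,b_c\in[0,\Delta)^d$, a multiplicity $m_c\ge1$, and a box in which it may serve customers. A \emph{cover} consists of $m_c$ paths from $a_c$ to $b_c$ for each color $c$. Each customer must be served by exactly one path, of a color that may serve it. The \emph{load} of a color is the number of customers that it serves.

Let $m=\sum_cm_c$ and $L=\lceil\log(4n\Delta)\rceil$. In this section, hidden constants may also depend on $C$.

\begin{theorem}\label{thm:paths}
Fix $C$ and $\eps$. Suppose that $m\le C\Delta^{d-1}$. Let $K\ge2$ and $H=\log(KL)$. In time $(n+\Delta^d)\exp(O_\eps(H^{3d}))$, a randomized algorithm lists $\exp(O_\eps(H))$ covers with the following property. For every cover $\cS^*$, the list contains a cover $\cS$ whose load in each color is within a factor $1+\eps$ of that of $\cS^*$, and
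\[\E\cost(\cS)\le(1+\eps)\cost(\cS^*)+\eps m\Delta+\Delta^d/K.\]
\end{theorem}

We prove the cost bound with $O(\eps)$ in place of $\eps$, which suffices. The proof uses two lemmas. The first spreads out a given cover, and the second solves small instances.

\subparagraph*{Sources and Sinks.}
For each color $c$, choose a coordinate in which $b_c-a_c$ has the largest absolute value. Consider the integer vectors that vanish in this coordinate and whose other coordinates lie in $[0,\eps\Delta)$. Choose \emph{offsets} $o_1,\dots,o_{m_c}$ among them, using each vector $O_\eps(1)$ times. The points $a_c+o_j$ are the \emph{sources} of color $c$, and the points $b_c+o_j$ are its \emph{sinks}. A cube of side $s\ge1$ contains $O_\eps(s^{d-1})$ sources and sinks.

\begin{lemma}\label{lem:congestion}
Let $h\ge1$ be an integer and let $\cS^*$ be a cover. There are polygonal curves, one from each source to the corresponding sink, with the following properties.
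\begin{enumerate}[(i)]
\item Each customer is assigned to a vertex, at its own location, of a curve whose color serves it in $\cS^*$.
\item Their total length $\ell$ is at most $(1+O(\eps))\cost(\cS^*)+O(\eps m\Delta)$. They consist of at most $3\ell$ segments and lie within distance $O(\Delta)$ of the origin.
\item Every axis-parallel cube of side $h$ meets $O_\eps(L^2h^d)$ of these segments.
\item They cross the hyperplanes $\{x_i=j+\frac12\}$, $j\in\Z$, transversally and one at a time.
\end{enumerate}
\end{lemma}

\subparagraph*{Labels.}
We keep track of loads approximately. Let $\theta=\Theta(\eps/L)$, with a small enough constant. A \emph{label} has one entry per color, taken from $\{0\}\cup\{(1+\theta)^j:j\ge0\}$. It is an \emph{$i$-label} of a partial solution with load vector $w$ if it lies entrywise between $w$ and $(1+\theta)^iw$. Rounding up a sum of $i$-labels gives an $(i+1)$-label of the union. We will only need $i=O(L)$. Hence there are $L^{O_\eps(1)}$ relevant labels, and two solutions with a common label have loads within a factor $1+\eps$.

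\subparagraph*{Local Problems.}
A \emph{local problem} is given by a cube of $s^d$ lattice points, with $s$ a power of two, together with its customers. For each color, it also specifies a set of \emph{anchors} in the cube and an integer \emph{divergence} at each point, equal to zero outside the cube. A \emph{local solution} assigns each customer to a color that may serve it, and gives each color a multiset of directed segments between lattice points. In each color, out-degree minus in-degree must equal the prescribed divergence. Each customer must be connected to an anchor of its color by segments of that color, ignoring directions.

\begin{lemma}\label{lem:small}
Given a local problem and an integer $N$, a table of local solutions with $O(\log(2s))$-labels can be computed in time $\exp\big(O_\eps((\log2s)^{2d}\log(2NsL))\big)$, once the number of customers at each point is known. For every local solution with at most $N$ segments, the table has an entry that shares its label with that solution and costs at most $1+\eps$ times as much. Entries have $Ns^{O(1)}(\log 2s)^{O_\eps(1)}$ segments.
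\end{lemma}

\subsection{Proof of \cref{lem:congestion}}

Move the ends of the paths of $\cS^*$ to the sources and sinks. This costs $O(\eps m\Delta)$. Let $\ell_0$ be the resulting length.

\subparagraph*{Emptying Crowded Boxes.}
Take a hierarchy of dyadic boxes with sides $1,2,4,\dots,O(\Delta)$. A \emph{run} in a box is a maximal sequence of consecutive customers of one path that all lie in that box. Under a random shift of the hierarchy, the expected total number of runs in the boxes of side $s$ is at most $m+O(\ell_0/s)$. Fix a shift for which
\begin{equation}\label{eq:runs}
\sum_{B}\mathrm{side}(B)\cdot\mathrm{runs}(B)=O(L\ell_0+m\Delta).
\end{equation}

Repeat the following while some box $B$, of side $s$, has more than $(L/\eps)s^{d-1}$ runs of some color $c$. Delete from their paths all customers of color $c$ in $B$ except one. Then replace that one by the list of all these customers, in the depth-first order of the hierarchy.

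This step adds length $O(s^d)$, since $d\ge2$. That is $O(\eps/L)$ times the term of $B$ in \eqref{eq:runs}. No box gains a run, and $B$ is left with one run of color $c$. So each box is treated at most once per color, and the total added length is $O(\eps)(\ell_0+m\Delta)$.

Now $O_\eps(Ls^{d-1})$ segments have exactly one end in any given box of side $s$. We ignore segments of length zero from here on. Covering a ball by boxes, we obtain the following for every $r\ge1$:
\begin{quote}
$(*)$ The number of segments of length at least $r$ with an end in a given ball of radius $O(r)$ is $O_\eps(Lr^{d-1})$.
\end{quote}

\subparagraph*{Random Detours.}
Replace each segment $pq$ by the \emph{detour} $p,\ p+z,\ q+z,\ q$. Here $z$ is uniform in the ball of radius $\eps|p-q|$, independently for each segment. Properties (i) and (ii) hold, since each segment $pq$ has length at least $1$. Property (iv) holds with probability one.

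Fix a cube $Q$ of side $2h$. We bound the expected number of detours that meet $Q$, distinguishing three cases. In the last two, $r\ge h$ ranges over $O(L)$ dyadic values.
\begin{itemize}
\item Some end of $pq$ is within distance $2h$ of $Q$. By $(*)$ with $r=1$, there are $O_\eps(Lh^d)$ such segments. This case includes all detours with $|p-q|<h$ that meet $Q$.
\item The first part of the detour meets $Q$, and the distance from $p$ to $Q$ is in $[r,2r)$. Then $|p-q|\ge r$, so $(*)$ leaves $O_\eps(Lr^{d-1})$ candidates. For each, $z$ points towards $Q$ with probability $O((h/r)^{d-1})$. The last part of the detour is symmetric.
\item The middle part meets $Q$, and $|p-q|\in[r,2r)$. Again there are $O_\eps(Lr^{d-1})$ candidates. The projection of $z$ orthogonal to $pq$ must fall in a ball of radius $O(h)$, which has probability $O_\eps((h/r)^{d-1})$.
\end{itemize}
The expectation is thus $O_\eps(L^2h^d)$. There are $2^{O(L)}$ relevant cubes of side $2h$ with corners in $h\Z^d$. By the Chernoff bound, with positive probability each of them meets $O_\eps(L^2h^d)$ detours. Every cube of side $h$ lies in one of them, which gives (iii). \qed

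\subsection{Proof of \cref{lem:small}}

Let $\rho=\Theta(\log(2s)/\eps)$ be a power of two. For each of the $s^d$ shifts, place the cube inside a cube of side $2s$ and dissect the latter dyadically. The \emph{portals} of a cell of side $\sigma$ are its lattice points whose coordinates, relative to its corner, are multiples of $\max(1,\sigma/\rho)$. A cell has at most $\rho^d$ portals, and each of them is a portal of the child that contains it. We allow a segment only if it joins two portals of children of a common cell.

Consider a segment $pq$ whose smallest common cell has side $2\sigma$. Let $p_\tau$ be $p$ rounded down to a portal of its cell of side $\tau$, and define $q_\tau$ likewise. Replace $pq$ by the path $p_1,p_2,p_4,\dots,p_\sigma,q_\sigma,\dots,q_1$. This path uses only allowed segments and is longer by $O(\sigma/\rho)$. Divergence and connectivity are preserved. The cells of side $\sigma$ separate $p$ from $q$ for an $O(|p-q|/\sigma)$ fraction of the shifts. So for some shift, the whole solution grows by a factor at most $1+O(\log(2s)/\rho)\le1+\eps$. Each allowed segment is then used $O(N\log2s)$ times.

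We optimize over such solutions bottom-up. The state of a cell consists of a label and, for each color:
\begin{itemize}
\item the divergence still missing at each portal;
\item the partition of the portals into connected components;
\item for each component, whether it contains a customer and whether it contains an anchor.
\end{itemize}
At a single lattice point, the integers that round up to a given label entry form an interval. So it is easy to test whether the customers at that point can be divided among the colors according to a given label.

At a larger cell, we enumerate the states of the children and the multiplicities of the $O(\rho^{2d})$ allowed segments. We reject a combination if a point that ceases to be a portal has missing divergence. We also reject it if a component with no remaining portal has a customer but no anchor. At the root, we apply both tests to all points and components. For each state we keep the cheapest partial solution. There are $s^{O(1)}$ pairs of a shift and a cell, which gives the stated bounds. \qed

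\subsection{Proof of \cref{thm:paths}}

Let $h=\Theta(KL)$ be a power of two, with a large enough constant. Let $U=O_\eps(L^2h^d)$ be large enough to bound the circulations below. Let $1/\delta=\Theta_\eps((\log U)^3)$ be a power of two, large enough that $\delta\le\eps$ and the first error term in \cref{thm:structure} is at most $\eps\|X\|$. Then $\log U=O_\eps(H)$ and $1/\delta=O_\eps(H^3)$.

We will turn multigraphs into paths as follows. Suppose that a directed multigraph has divergence $m_c(\mathbf 1_{a_c}-\mathbf 1_{b_c})$ and connects all customers of color $c$ to $a_c$. Add $m_c$ arcs from $b_c$ to $a_c$ and take an Euler tour of the component of $a_c$. Cutting it at the added arcs and shortcutting gives $m_c$ paths that serve those customers at no greater cost.

If $\Delta<h/\delta$, we apply \cref{lem:small} to the whole instance, with $a_c$ as the only anchor of color $c$. We may take $N=C\Delta^d+m$, since each color needs to stop at each point only once. From now on, assume that $\Delta\ge h/\delta$.

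\subparagraph*{Tiles and Blocks.}
Partition $\R^d$ into \emph{tiles} of side $h$. One tile has a corner at $(\frac12,\dots,\frac12)$ plus a uniform random vector of $\{0,\dots,h-1\}^d$. The \emph{hub} of a tile is its lexicographically first lattice point, so adjacent tiles have hubs at distance $h$.

Measured in units of $h$, the tiles play the role of the $1$-cells of \cref{sec:structure}. Choose the origin and a power of two $S=\Theta(\Delta/h)$, with $S\ge1/\delta$, so that $[0,S]^d$ contains a sufficiently large ball of radius $O(\Delta)$ around the instance. Then draw the shift $a$. The $(1/\delta)$-cells are called \emph{blocks}.

For each color $c$, we compute an integral flux $B_c$ as follows. It sends one unit from the tile of each source to the tile of the corresponding sink, through $O(\Delta/h)$ tiles that stay within distance $O(h)$ of the segment between them. By the choice of the offsets, $|B_c|=O_\eps(h^{d-1})$. Also $h\|B_c\|=O(m_c\Delta)$.

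\subparagraph*{The Algorithm.}
Consider the $O(1)$ $S$-cells that meet $[-S,2S]^d$. We search for integral $\delta$-uniform fluxes $Y_c$, bounded by $O(U\log S)$, that vanish on the outer boundary of the union of these cells. Only their values on the boundaries of blocks matter. Put $Z_c=B_c+Y_c$.

These values define a local problem in each block. The anchors of color $c$ are the hubs and the sources and sinks of color $c$. The divergence at a point is the number of sources there minus the number of sinks there. At a hub, we add the net amount of $Z_c$ that enters its tile from outside the block. We apply \cref{lem:small} with $N=O_\eps(UL\delta^{-d})$. To the cost of each entry we add $h\sum|Z_c(f)|$, summed over all colors and all tile faces $f$ on the boundary of the block.

We combine the blocks by dynamic programming. The state of a $\sigma$-cell consists of a label and the values of each $Y_c$ on the $\delta\sigma$-faces of its boundary. The children of a cell inherit its boundary values. We enumerate the values on the faces between them, and their labels. We combine the $S$-cells in the same way.

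A cell has $\exp(O_\eps(H^{3d-2}))$ states, and each call to \cref{lem:small} takes time $\exp(O_\eps(H^{2d+1}))$. Both exponents are at most $3d$. There are $O(\Delta^d)$ cells.

For each final label, we take the cheapest solution found and form the following multigraph in each color $c$:
\begin{itemize}
\item the segments of the local solutions;
\item $|Z_c(f)|$ segments between the two hubs adjacent to each tile face $f$ on a block boundary, directed according to the sign of $Z_c(f)$;
\item a segment from $a_c$ to each source, and from each sink to $b_c$;
\item a path through all the hubs, $a_c$ and $b_c$, taken once in each direction.
\end{itemize}
This multigraph has the right divergence. It connects every anchor, and hence every customer of color $c$, to $a_c$. So we obtain a cover. Its cost exceeds the value found by the dynamic program by $O(\eps m\Delta+hS^d)$. The running time is as claimed.

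\subparagraph*{Analysis.}
Take the curves given by \cref{lem:congestion}, and let $\ell$ be their length. Let $X_c(f)$ be the net number of times that curves of color $c$ cross the tile face $f$. By (ii), the curves cross half-integer hyperplanes $O(\ell)$ times. So the expected number of crossings of tile faces is $O(\ell/h)$, and the expected number of crossings of block boundaries is $O(\delta\ell/h)$.

Given the tiles, $X_c-B_c$ is a circulation that does not depend on $a$. By (iii), it is bounded by $U$. Let $Y_c$ be the circulation that \cref{thm:structure} gives for it. Then $Z_c-X_c$ is an integral circulation, and
\begin{equation}\label{eq:ZX}
h\sum_c\E\|Z_c-X_c\|=O(\eps\ell+\eps m\Delta+hS^d\log S).
\end{equation}

We now build a local solution in each block. Cut the curves at the block boundaries. Move each cut end to the hub of its tile, and shortcut each piece to its assigned customers. This costs $O(h)$ per crossing, and it connects every customer to an anchor. The resulting divergence is the one that $X_c$, rather than $Z_c$, would prescribe.

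To correct it, send $Z_c-X_c$ from hub to hub across the tile faces in the interior of the block. Since $Z_c-X_c$ is a circulation, this gives exactly the divergence prescribed by $Z_c$. By (iii), the local solution has at most $N$ segments.

On block boundaries we use $|Z_c|\le|X_c|+|Z_c-X_c|$. The expected total cost of these local solutions, boundary charges included, is then at most $\ell+O(\delta\ell)$ plus a constant times \eqref{eq:ZX}. Their loads are those of $\cS^*$. By \cref{lem:small}, the dynamic program finds a solution that shares a label with them and costs at most $1+\eps$ times as much.

Finally, $hS^d\log S=O(\Delta^dL/h^{d-1})$. Taking the constant in $h$ large enough makes all terms of this form add up to at most $\Delta^d/K$. \qed

\section{From Colored Paths to Tours}\label{sec:cvrp}

In this section, we prove \cref{thm:main} and \cref{cor:main}. The depot is the origin, and $D=e^{1/\eps}$. The main step concerns customers at comparable distances from the depot.

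\begin{lemma}\label{lem:bounded}
Suppose that all customers lie at lattice points, at distances in $[r/D,r]$ from the depot, where $r\ge D/\eps^2$. For every $K\ge2$, a solution of expected cost at most $(1+O(\eps))\OPT+O(r^d/K)$ can be computed in time $(n+r^d)\exp\big(O_\eps((\log K+\log\log(nr))^{3d})\big)$.
\end{lemma}

\subsection{Proof of \cref{lem:bounded}}

\subsubsection{Types of Tours}

Let $g=\eps r/D$. Partition space into \emph{districts}, the cubes of a grid of side $g$ with a uniform random shift. The \emph{stations} are the points of $\lfloor\eps g\rfloor\Z^d$ in $[-2r,2r]^d$. The depot is one of them.

A \emph{leg} consists of an ordered pair of stations and a district within distance $\sqrt d\,g$ of at least one of them. Let $P=\lceil r/(\eps g)\rceil$. A \emph{type} is a sequence of at most $P+2$ legs that forms a closed walk from the depot. A tour of this type visits its stations in order and, during each leg, serves only customers in the district of that leg. The number of types is $O_\eps(1)$.

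We modify an optimal solution in three steps.
\begin{enumerate}
\item Route every crossing of a district boundary through the nearest station. There are $O(\OPT/g)$ crossings in expectation, and each costs $O(\eps g)$.
\item After every $P$ crossings of a tour, return to the depot and start a new tour. Each return costs $O(r)$, so the expected total is $O(\eps)\OPT$. Discard the tours that serve no customer. Each remaining tour has a type and has length at least $2r/D$.
\item Round each nonzero number $m_\tau$ of tours of type $\tau$ up to the form $\lfloor(1+\eps)^j\rfloor$, by adding tours that visit only the stations. An added tour is no longer than any other tour of its type, so the cost grows by a factor at most $1+\eps$.
\end{enumerate}
Let $\ell^*$ be the cost of the resulting solution, and let $m'=\sum_\tau m_\tau$. Then
\begin{equation}\label{eq:types}
\E\ell^*\le(1+O(\eps))\OPT\qquad\text{and}\qquad m'\le D\ell^*/r.
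\end{equation}

\subsubsection{The Algorithm}

We first run ITP on a tour of length $O(r^d)$ through all occupied lattice points. If $\ell^*\ge r^d/\eps$, then by \cref{lem:itp} its expected cost is at most $\OPT+O(r^d)\le(1+O(\eps))\ell^*$. We may therefore assume that $\ell^*<r^d/\eps$, and hence that $m'\le Dr^{d-1}/\eps$.

We enumerate the $(\log r)^{O_\eps(1)}$ vectors $(m_\tau)$ of the above form that obey this bound. Each vector defines a colored path problem with $\Delta=\Theta(r)$. It has one color for each position in each type $\tau$ with $m_\tau\ge1$. This color has multiplicity $m_\tau$, and its endpoints and its box are the stations and the district of the leg at that position.

For a suitable $C=O_\eps(1)$, there are at most $C$ colors and $m\le C\Delta^{d-1}$. We apply \cref{thm:paths} with accuracy $\eps'=\min\{\eps/(PD),\,C^{-2}\}$. We try to convert each listed cover into tours as described next, and we return the cheapest solution found, ITP included.

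For the right vector $(m_\tau)$, the modified optimal solution is a cover. Let $w^*$ be its load vector. By \eqref{eq:types}, $m\Delta=O(PD\ell^*)$. So some listed cover has expected cost at most $(1+O(\eps))\ell^*+O(r^d/K)$, and its load vector $w$ satisfies $|w^*_c-w_c|\le\eps'w_c$ for all $c$.

\subsubsection{Restoring the Capacities}

The basic operation is to move a sequence of consecutive customers from one path to another path with the same district. It increases the total length by $O(g)$. Indeed, the internal length of the sequence is only transferred, the sequence stays within a set of diameter $O(g)$, and the receiving path has an end within distance $O(g)$ of that set. We use $O(m')$ such operations, first between types and then within each type.

\subparagraph*{Between Types.}
Form a bipartite multigraph on types and districts, with one edge per color. We look for an integer vector $x$ on its ed such that:
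\begin{itemize}
\item $|x_c|\le\eps'w_c$ for every color $c$;
\item $x$ sums to zero at every district;
\item $w+x$ sums to at most $km_\tau$ at every type $\tau$.
\end{itemize}
This is a flow problem of constant size. For the cover above, $w^*-w$ is a solution. If there is no solution, we discard the cover.

Take a spanning forest of maximum weight with respect to $w$. For each edge $c$ outside the forest, cancel $x_c$ by adding an alternating multiple of its fundamental cycle. The sums at the vertices do not change. Every forest edge on that cycle has weight at least $w_c$. So afterwards $|x_c|\le C\eps'w_c\le w_c$ for all $c$, and $x$ is supported on the forest. No district has degree one in this support. Hence the support has at most twice as many edges as there are types in use, and so at most $2m'$ edges.

A color $c$ of type $\tau$ with $x_c<0$ now releases $-x_c$ customers, starting from its most loaded paths. This takes at most $1+C\eps'm_\tau$ sequences. In each district, we concatenate the released sequences and cut the result into pieces of sizes $x_c$, one for each color with $x_c>0$. We insert each piece into one path of its color. The number of operations is $O(m'+C^2\eps'm')=O(m')$. Each type $\tau$ now has total load at most $km_\tau$.

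\subparagraph*{Within a Type.}
We build the tours of a type one at a time. Suppose that $j$ paths remain in each of its colors, with total load $W\le kj$. Let $y=\lceil W/j\rceil\le k$. Selecting the least loaded path of every color gives a total of at most $y$. Selecting the most loaded path of every color gives at least $y$.

Start from the first selection and switch the colors to the second, one at a time, stopping if the total equals $y$. If a switch would take the total above $y$, do not make it. Instead, move customers from the most loaded to the least loaded path of that color, in one operation, so that the total becomes exactly $y$. The selected paths then form a feasible tour. The remaining load is $W-y\le k(j-1)$, so we can continue.

With heaps and balanced search trees, both phases take time $O_\eps((n+m')\log(n+m'))$. By \eqref{eq:types}, they add length $O(gm')=O(\eps\ell^*)$. Taking the expectation over the districts completes the proof. \qed

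\subsection{Proof of \cref{thm:main}}

Let $\psi'=A\psi$, where the constant $A\ge1$ depends on $d$ and $\eps$ and is chosen at the end. Rescale the instance so that $R=\psi'n^{1/d}$. The additive error allowed by the theorem becomes $An$.

Move each customer to a nearest lattice point. This changes the cost of any solution by at most $\sqrt d\,n$. Serve each customer within distance $D/\eps^2$ of the depot by its own tour, at total cost $O_\eps(n)$. Split the other customers as in \cref{lem:annuli}, and apply \cref{lem:bounded} to each group with $K=(\psi')^d$.

The outer radii $r_i$ of the groups grow geometrically, so $\sum_ir_i^d=O_\eps(R^d)=O_\eps(Kn)$. The expected total cost is therefore $(1+O(\eps))\OPT+O_\eps(n)$, with constants that do not depend on $A$. We choose $A$ large enough and rescale $\eps$. The running time is $(n+Kn)\exp\big(O_\eps((\log K+\log\log n)^{3d})\big)$, which is as claimed. \qed

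\subsection{Proof of \cref{cor:main}}

Apply \cref{thm:main} with $\psi=\psi_n/\eps$. On a full-dimensional instance, the expected cost is at most $(1+2\eps)\OPT$. The running time is
\[n\exp\big(O_\eps((\log n)^{3/4})\big)\le f(\eps)\,n\exp\big((\log n)^{4/5}\big).\]

It remains to check the four cases, using the lower bounds of \cref{lem:itp}. In Case 1, any tour has length at least $n-1$ times the smallest distance between customers. In Case 2, $\rad\ge2Rn^{1-1/d}/\psi_n$.

In Case 3, let $\rho=(n\psi_n^{3/2})^{-1/d}$. A given customer has another one within distance $\rho$ with probability $O(n\psi_n\rho^d)=o(1)$. By Markov's inequality, with probability $1-o(1)$ at least half of the customers have no other customer within distance $\rho$. In that event,
\[\OPT\ge n\rho/2\ge\tfrac12\,n^{1-1/d}\psi_n^{-3/4}.\]
This suffices for large $n$, since $R=O(1)$.

In Case 4, again $R=O(1)$. By the theorem of Beardwood, Halton, and Hammersley~\cite{BHH}, the length of a shortest tour divided by $n^{1-1/d}$ converges almost surely to a positive constant. \qed

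\end{document}
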